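\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P_\lambda}
\newcommand{\EE}{\mathbb E_\lambda}
\newcommand{\Occ}{\mathcal O}
\newcommand{\Vac}{\mathcal V}
\DeclareMathOperator{\cross}{Cross}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A first moment proof of vacant percolation\\ in the subcritical Boolean model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ahlberg, Tassion and Teixeira, and independently Penrose, proved that the occupied and vacant thresholds of planar Poisson Boolean percolation are equal whenever the radii have a finite second moment. We give a shorter proof. Each occupied circuit around the origin is charged to its largest disc, and one application of the Mecke formula shows that only finitely many discs are ever charged. The argument needs neither an induction over scales nor a sum over scales.
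\end{abstract}

\section*{Introduction}

In planar percolation one expects that as soon as one phase stops percolating, the complementary phase starts. Kesten~\cite{Kes} proved this for bond percolation on $\Z^2$, and Roy~\cite{Roy} for the Poisson Boolean model with bounded radii. Unbounded radii create long-range dependence. Ahlberg, Tassion and Teixeira first treated radii with a finite $r^2\log r$ moment~\cite{ATT1}. The logarithm was then removed by the same authors~\cite{ATT2} and, independently, by Penrose~\cite{Pen}. The purpose of this note is to simplify that last step.

Fix $d\ge2$ and a probability measure $\mu\ne\delta_0$ on $\R_+$. Around each point of a Poisson process of intensity $\lambda$ in $\R^d$, place a closed ball whose radius is drawn independently from $\mu$. The union of the balls is the \emph{occupied} set $\Occ$, and $\Vac=\R^d\setminus\Occ$ is the \emph{vacant} set. The two thresholds are
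\begin{align*}
\lambda_c&:=\inf\{\lambda\ge0:\PP[0\text{ lies in an unbounded component of }\Occ]>0\},\\
\lambda_c^\star&:=\sup\{\lambda\ge0:\PP[0\text{ lies in an unbounded component of }\Vac]>0\}.
\end{align*}
We work under the condition
\begin{equation}\label{eq:H}
\int_0^\infty r^d\,\mu(dr)<\infty.\tag{$\mathbf H_d$}
\end{equation}
It cannot be weakened: without it the balls cover all of space for every $\lambda>0$, as shown by Hall~\cite{Hal}. With it, $\lambda_c>0$ by a theorem of Gou\'er\'e~\cite{Gou}. The main result of \cite{ATT2}, also obtained in \cite{Pen}, is the following.

\begin{theorem}\label{thm:main}
If $d=2$ and $(\mathbf H_2)$ holds, then $\lambda_c^\star=\lambda_c$.
\end{theorem}

Both papers also prove that the vacant phase transition is nontrivial in every dimension.

\begin{theorem}\label{thm:dim}
If $d\ge2$ and \eqref{eq:H} holds, then $0<\lambda_c^\star<\infty$.
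\end{theorem}

Let $\cross(a,b)$ be the event that an occupied path inside $[0,a]\times[0,b]$ joins the left side to the right side. Like both earlier proofs, ours starts from the fact, proved in \cite{ATT1}, that these crossing probabilities tend to $0$ below $\lambda_c$ and to $1$ above it. The difficulty is to pass from there to an unbounded vacant component, that is, to prove the next statement.

\begin{theorem}\label{thm:crit}
Let $d=2$ and assume $(\mathbf H_2)$. For every $\lambda>0$ satisfying
\begin{equation}\label{eq:sub}
\lim_{\ell\to\infty}\PP[\cross(\ell,3\ell)]=0,
\end{equation}
the vacant set has an unbounded component almost surely.
\end{theorem}

One cannot simply apply the Borel--Cantelli lemma along $\ell=3^n$. When the $r^2\log r$ moment is infinite, the probabilities in \eqref{eq:sub} are not summable along this sequence, because a single disc may cover the whole box. Penrose~\cite{Pen} gets around this by a multiscale recursion, inspired by \cite{Gou}, for crossings that use only nearby discs. He controls the remaining discs scale by scale, and then glues vacant crossings of growing strips. Ahlberg, Tassion and Teixeira~\cite{ATT2} use a Peierls argument. They classify minimal chains of discs around a large ball (``necklaces'') by the size of their second largest disc, estimate the probability of two large discs near the origin, balance this against the probability of a long path of smaller discs, and sum over scales.

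Our proof is also of Peierls type, but it counts discs instead of estimating the probability of a circuit. Suppose that the largest disc of a circuit around the origin has centre $x$ and radius $r$. This disc is then joined to the far side of the origin by discs of radius at most $r$. For large $r$, such a connection has probability at most $Ce^{-c|x|/r}$, and
\[
\int_0^\infty\!\!\int_{\R^2}e^{-c|x|/r}\,dx\,\mu(dr)=\frac{2\pi}{c^2}\int_0^\infty r^2\,\mu(dr)<\infty .
\]
So only finitely many discs can be the largest disc of such a circuit, and no circuit surrounds a ball that contains them all. Section~\ref{sec:proof} carries out this computation.

\begin{remark}
The use of circuits, and of exponential decay for the model with truncated radii, is taken from \cite{ATT2}. There the decay is obtained by coarse graining and comparison with independent percolation. We prove it directly in Lemma~\ref{lem:decay}, by the classical argument of Hammersley~\cite{Ham}. What is new here is the count of largest discs, which replaces the rest of the argument of \cite{ATT2}. Apart from the Mecke formula and a classical fact of plane topology, our proof of Theorem~\ref{thm:crit} is self-contained.
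\end{remark}

Section~\ref{sec:prelim} reduces Theorems~\ref{thm:main} and~\ref{thm:dim} to Theorem~\ref{thm:crit} and records two standard lemmas. Section~\ref{sec:proof} proves Theorem~\ref{thm:crit}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
We work in the plane under $(\mathbf H_2)$, except in the proof of Theorem~\ref{thm:dim}. Write $B(x,r)$ for the closed Euclidean disc, $\|\cdot\|$ for the supremum norm, and $\Lambda(x,t):=x+[-t,t]^2$. Under $\PP$, let $\omega$ be a Poisson process on $\R^2\times\R_+$ with intensity $\lambda\,dx\,\mu(dr)$. The occupied set and its truncation at $\ell>0$ are
\[
\Occ=\bigcup_{(x,r)\in\omega}B(x,r),\qquad
\Occ_\ell:=\bigcup_{(x,r)\in\omega,\ r\le\ell}B(x,r).
\]
The mean number of discs meeting $B(0,L)$ is $\lambda\pi\int(L+r)^2\mu(dr)<\infty$. We may therefore assume throughout that every bounded set meets only finitely many discs. In particular $\Occ$ and $\Occ_\ell$ are closed, and the components of $\Vac$ are open.

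\paragraph{Reduction to Theorem~\ref{thm:crit}}
We use the following result, and only for this reduction.

\begin{theorem}[{\cite[Theorem 1.1]{ATT1}}]\label{thm:sharp}
Let $d=2$ and assume $(\mathbf H_2)$. Then $0<\lambda_c<\infty$. As $\ell\to\infty$, we have $\PP[\cross(\ell,3\ell)]\to0$ if $\lambda<\lambda_c$, and $\PP[\cross(3\ell,\ell)]\to1$ if $\lambda>\lambda_c$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\lambda>\lambda_c$, then with probability tending to one, the four $6\ell\times2\ell$ rectangles that form the annulus between $\Lambda(0,\ell)$ and $\Lambda(0,3\ell)$ are all crossed lengthwise by occupied paths. These paths separate the origin from infinity, so $\lambda\ge\lambda_c^\star$.

If $0<\lambda<\lambda_c$, then \eqref{eq:sub} holds, and Theorem~\ref{thm:crit} gives an unbounded vacant component. Being open, it contains a rational point. By translation invariance, the origin lies in such a component with positive probability, so $\lambda\le\lambda_c^\star$.
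\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
The case $d=2$ follows from Theorems~\ref{thm:main} and~\ref{thm:sharp}. For $d\ge3$ we restrict to a plane, as in \cite{ATT2,Pen}. A ball with centre $(x,h)\in\R^2\times\R^{d-2}$ and radius $r\ge|h|$ cuts $\R^2\times\{0\}$ in a disc of radius $s=(r^2-|h|^2)^{1/2}$. These discs form a Poisson process of intensity $\lambda\,dx\,\nu(ds)$, where $\nu$ is the image of $\mathbf 1_{|h|\le r}\,dh\,\mu(dr)$. With $v$ the volume of the unit ball of $\R^{d-2}$,
\[
\nu(\R_+)=v\int r^{d-2}\mu(dr)\in(0,\infty),\qquad
0<\int s^2\,\nu(ds)\le v\int r^d\mu(dr)<\infty .
\]
The planar case applies to the law $\nu/\nu(\R_+)$ and gives $\lambda_c^\star>0$.

For the upper bound, choose $\delta>0$ with $\mu([\delta\sqrt d,\infty))>0$ and tile $\R^d$ by cubes of side $\delta$. A cube is covered if it contains the centre of a ball of radius at least $\delta\sqrt d$. The cubes fail this test independently, with probability less than $3^{-d}$ when $\lambda$ is large. Counting self-avoiding paths of touching cubes then shows that $\Vac$ has no unbounded component.
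\end{proof}

\paragraph{Clusters of small discs}
For $x\in\R^2$, $\ell>0$ and $t\ge0$, define
\[
A_\ell(x,t):=\big\{\Occ_\ell\cup\Lambda(x,\ell)\text{ contains a path from $x$ to some $z$ with }\|z-x\|\ge t\big\}.
\]

\begin{lemma}\label{lem:decay}
If $\PP[\cross(2\ell,6\ell)]\le1/192$, then $\PP[A_\ell(x,t)]\le2^{\,1-t/(6\ell)}$ for all $x\in\R^2$ and $t\ge0$.
\end{lemma}

\begin{proof}
The probability $a(t):=\PP[A_\ell(x,t)]$ does not depend on $x$. On $A_\ell(0,t+6\ell)$, the following two events occur:
\begin{itemize}
\item[$I$:] a path in $\Occ_\ell\cap\{\|\cdot\|\le3\ell\}$ joins $\partial\Lambda(0,\ell)$ to $\partial\Lambda(0,3\ell)$;
\item[$J$:] a path in $\Occ_\ell\cap\{\|\cdot\|\ge6\ell\}$ joins $\partial\Lambda(0,6\ell)$ to $\{\|\cdot\|\ge t+6\ell\}$.
\end{itemize}
No disc of radius at most $\ell$ meets both regions, so $I$ and $J$ are independent.

On $I$, one of four $2\ell\times6\ell$ rectangles is crossed the short way, so $\PP[I]\le4/192$. The $24$ squares $\Lambda(y,\ell)$ with $y\in2\ell\Z^2$ and $\|y\|=6\ell$ cover $\partial\Lambda(0,6\ell)$. On $J$, the event $A_\ell(y,t)$ occurs for one of these $y$, so $\PP[J]\le24\,a(t)$. Hence $a(t+6\ell)\le a(t)/2$, and iterating gives $a(t)\le2^{-\lfloor t/(6\ell)\rfloor}$.
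\end{proof}

\paragraph{Planar duality}
A vacant set that does not percolate is blocked by occupied circuits. We include a proof of this familiar fact in the form that we need. It relies on a classical consequence of the unicoherence of the plane: if $K\subset\R^2$ is compact and connected, then every component of $\R^2\setminus K$ has connected boundary \cite[\S57]{Kur}.

\begin{lemma}\label{lem:dual}
Let $D$ be an open disc centred at the origin. If all components of $\Vac$ are bounded, then some compact connected set $\gamma\subset\Occ\setminus D$ meets every half-line starting at the origin.
\end{lemma}

\begin{proof}
Let $U$ be the union of $D$ and the vacant components that meet $D$. There are finitely many such components, since finitely many circles cut $D$ into finitely many regions. Thus $U$ is open, connected and bounded. Any other vacant component is open and disjoint from $U$, so $\partial U\subset\Occ\setminus D$. Take for $\gamma$ the boundary of the unbounded component of $\R^2\setminus\overline U$. It is compact, connected and contained in $\partial U$, and it separates the origin from infinity.
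\end{proof}

\section{Proof of Theorem~\ref{thm:crit}}\label{sec:proof}

By \eqref{eq:sub}, there is $\ell_0>0$ such that Lemma~\ref{lem:decay} applies to every $\ell\ge\ell_0$. Put $\ell(r):=\max(r,\ell_0)$. Call a disc $B(x,r)$, with $(x,r)\in\omega$, \emph{bad} if $A_{\ell(r)}(x,\|x\|)$ occurs.

We first count the bad discs. The Mecke formula \cite[Theorem 4.1]{LP} states that for measurable $f\ge0$,
\[
\EE\sum_{(x,r)\in\omega}f(x,r,\omega)
=\lambda\int_0^\infty\!\!\int_{\R^2}\EE\big[f(x,r,\omega\cup\{(x,r)\})\big]\,dx\,\mu(dr).
\]
Adding the point $(x,r)$ to $\omega$ has no effect on $A_{\ell(r)}(x,\|x\|)$, because $B(x,r)\subset\Lambda(x,\ell(r))$. So Lemma~\ref{lem:decay} and the substitution $x=\ell(r)u$ give
\begin{align*}
\EE[\text{number of bad discs}]
&=\lambda\int_0^\infty\!\!\int_{\R^2}\PP\big[A_{\ell(r)}(x,\|x\|)\big]\,dx\,\mu(dr)\\
&\le\lambda\int_{\R^2}2^{\,1-\|u\|/6}\,du\,\int_0^\infty\ell(r)^2\,\mu(dr),
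\end{align*}
which is finite by $(\mathbf H_2)$. Almost surely, then, some open disc $D$ centred at the origin contains every bad disc.

Fix such a configuration, and suppose that all its vacant components are bounded. Let $\gamma\subset\Occ\setminus D$ be given by Lemma~\ref{lem:dual}. Finitely many discs meet $\gamma$; let $B(x,r)$ be one of largest radius among them. The union of these discs is path connected, is contained in $\Occ_{\ell(r)}$, and contains both $x$ and $\gamma$. Now $\gamma$ has a point $z$ on the half-line from the origin opposite to $x$ (take any $z\in\gamma$ if $x=0$), and this point satisfies $\|z-x\|\ge\|x\|$. Hence $B(x,r)$ is bad, and so it lies inside $D$. This is impossible, since it meets $\gamma$. Therefore $\Vac$ has an unbounded component. \qed

\begin{thebibliography}{99}

\bibitem{ATT1}
D.~Ahlberg, V.~Tassion and A.~Teixeira.
Sharpness of the phase transition for continuum percolation in $\R^2$.
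\emph{Probab. Theory Related Fields} 172 (2018), 525--581. arXiv:1605.05926.

\bibitem{ATT2}
D.~Ahlberg, V.~Tassion and A.~Teixeira.
Existence of an unbounded vacant set for subcritical continuum percolation.
\emph{Electron. Commun. Probab.} 23 (2018), 1--8. arXiv:1706.03053.

\bibitem{Gou}
J.-B.~Gou\'er\'e.
Subcritical regimes in the Poisson Boolean model of continuum percolation.
\emph{Ann. Probab.} 36 (2008), 1209--1220.

\bibitem{Hal}
P.~Hall.
On continuum percolation.
\emph{Ann. Probab.} 13 (1985), 1250--1266.

\bibitem{Ham}
J.~M.~Hammersley.
Percolation processes: lower bounds for the critical probability.
\emph{Ann. Math. Statist.} 28 (1957), 790--795.

\bibitem{Kes}
H.~Kesten.
The critical probability of bond percolation on the square lattice equals $1/2$.
\emph{Comm. Math. Phys.} 74 (1980), 41--59.

\bibitem{Kur}
K.~Kuratowski.
\emph{Topology}, Vol.~II. Academic Press, 1968.

\bibitem{LP}
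G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{Pen}
M.~D.~Penrose.
Non-triviality of the vacancy phase transition for the Boolean model.
\emph{Electron. Commun. Probab.} 23 (2018), no.~49, 1--8. arXiv:1706.02197.

\bibitem{Roy}
R.~Roy.
The Russo--Seymour--Welsh theorem and the equality of critical densities and the ``dual'' critical densities for continuum percolation on $\R^2$.
\emph{Ann. Probab.} 18 (1990), 1563--1575.

\end{thebibliography}

\end{document}
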